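\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\def\SL{\mathrm{SL}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\half{\tfrac12}
\def\bw{{\textstyle\bigwedge}}
\let\ms\mathscr
\let\mf\mathfrak

\title[Integrality of syzygies]{The syzygies of the ring of invariants of $n$ points on the line: which primes must be inverted?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Howard, Millson, Snowden and Vakil proved that, over $\Z[\frac1{12!}]$, the relations among the invariants of an even number $n\ge8$ of points on the line are generated by the simplest binomial relations, which come from eight points. We extend this to the whole resolution and to all weights: for each $i$, once a single integer $N_i$ is inverted, the $i$th syzygies form a free module and come from a bounded number of points. For the relations we find the exact base ring: when $n\ge10$, the simplest binomial relations generate if and only if $6$ is invertible. No one integer serves for all $i$, since $\Z/m$ is a summand of the $i$th syzygies for some $i=O(\log m)$.
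\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be a set with $n$ elements and let $w\in\N^L$ be an \emph{even weight}, meaning that $|w|=\sum w_a$ is even. Write $U$ for the standard representation of $\SL(2)$ over $\Z$. The ring of invariants of points on $\P^1$ weighted by $w$ is
\[
R_w=\bigoplus_{d\ge0}R_w^{(d)},\qquad
R_w^{(d)}=\Big(\bigotimes_{a\in L}\Sym^{dw_a}U\Big)^{\SL(2)}.
\]
(An odd weight gives the same ring as its double.) This ring is generated by $V_w=R_w^{(1)}$. Its \emph{$i$th syzygies} form the graded abelian group
\[
T_i(w)=\Tor_i^{\Sym(V_w)}(R_w,\Z).
\]
When $n$ is even and all $w_a=1$ we write $R_L$, $V_L$ and $T_i(L)$, and we let $I_L$ be the kernel of $\Sym(V_L)\to R_L$. Thus $T_1(L)$ records the minimal generators of $I_L$.

If $w=w'+w''$ is a sum of even weights and $g\in V_{w''}$, then multiplication by $g^d$ in degree $d$ is a ring homomorphism $R_{w'}\to R_w$. It induces $g_*:T_i(w')\to T_i(w)$, and we say that the syzygies in the image are \emph{inherited} from $w'$.

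Howard, Millson, Snowden and Vakil proved in \cite[Thm.~1.1]{int} that, for even $n\ge8$, the \emph{simplest binomial relations} (\S\ref{ss:rel}) generate $I_L$ over $\Z[\frac1{12!}]$. These relations are inherited from eight points. So one finite set of primes, and one number of points, account for the first syzygies for every $n$. Our main result is that the same happens at every step of the resolution, for all weights at once:

\begin{theorem}[Main theorem]\label{main}
For each $i\ge1$ there are positive integers $N_i$ and $c_i$ with the following property. Let $w$ be an even weight on any finite set. Then, over $\Z[\frac1{N_i}]$, the module $T_i(w)$ is free, and it is spanned by syzygies inherited from weights $w'$ with $|w'|\le c_i$.
\end{theorem}

In particular, the $i$th graded Betti numbers of all the rings $R_w$ take their characteristic zero values outside one finite set of characteristics.

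For unit weights, the theorem of \cite{int} gives $N_1=12!$ and $c_1=8$. Its authors suspected that $12!$ could be replaced by $6$ \cite[\S1.1]{int}. This is so, and neither remaining prime can be removed:

\begin{theorem}\label{first}
Let $L$ have even cardinality $n\ge8$ and let $k$ be a commutative ring. If $6$ is invertible in $k$, then the simplest binomial relations generate $I_L\otimes k$. For every even $n\ge10$ the converse holds.
\end{theorem}

One might now hope that inverting $6$, or at least $n!$, makes all the syzygies torsion-free. This is far from true, even for unit weights:

\begin{theorem}\label{torsion}
Let $L$ have even cardinality $n$.
\begin{itemize}
\item[(a)] Let $\Sigma$ be a simplicial complex with $r\ge1$ vertices and $d$ non-empty faces. If $n\ge4r$, then $\widetilde H^{q-1}(\Sigma;\Z)$ is a direct summand of $T_{d-q}(L)^{(d)}$ for all $q$.
\item[(b)] There is a constant $C$ such that, for each $m\ge2$, there is an $i\le C\log m$ for which $\Z/m$ is a direct summand of $T_i(L)$ whenever $n\ge C\log m$.
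\end{itemize}
\end{theorem}

Thus $N_i$ has to depend on $i$. Indeed $N_1\cdots N_i$ is divisible by every prime up to $e^{i/C}$.

\begin{remark}
Finiteness statements for higher syzygies were proposed by Snowden; see \cite[\S1]{hmsv2} and the remark on retrogeneration in \cite[\S1]{int}. He proved one for Segre embeddings in characteristic zero \cite{Sn}, and we take from that paper the idea of making all the Koszul complexes into modules over one algebra. Our use of Higman's lemma goes back to Cohen \cite{Co}; for modules see \cite{NR}. Good filtrations were used to bound generators of invariant rings in large characteristic by Derksen and Makam \cite{DM} and by Ganapathy \cite{Ga}. The need to invert $3$ was found, for eight points, in \cite{8pts}. Earlier examples of torsion in syzygies, due to Hashimoto, Andersen and Jonsson, are surveyed in \cite{BEY}.
\end{remark}

Theorem~\ref{main} is proved in \S\ref{s:red}--\ref{s:generic}, Theorem~\ref{first} in \S\ref{s:first}--\ref{s:match}, and Theorem~\ref{torsion} in \S\ref{s:torsion}. The three proofs are independent, and none uses a computer.

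\subsection{Improving Theorem~\ref{main}}

Two questions are left open.
\begin{itemize}
\item We do not obtain explicit values of $N_i$ and $c_i$ for $i\ge2$. The set of primes needed in the first $i$ steps is finite and its largest element grows at least exponentially, but we give no upper bound for it.
\item Theorem~\ref{torsion} shows that freeness fails over $\Z$. We do not know whether the spanning assertion holds over $\Z$ with a larger $c_i$.
\end{itemize}

\section{Background}

\subsection{The ring and its syzygies}\label{ss:ring}

The facts recalled here are classical; see \cite{hmsv1} and \cite[\S2]{hmsv2}. Each $a\in L$ carries a vector $(x_a,y_a)$, and we put $[ab]=x_ay_b-x_by_a$. We identify a directed graph on $L$ with the product of the brackets of its edges. A \emph{matching} on a set is a graph in which every vertex of that set has valence one.

The group $S_w=(\bigotimes_a\Sym^{w_a}U)^{\SL(2)}$ is spanned by the graphs of valence $w$, subject only to the loop, sign and Pl\"ucker relations
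\[
[aa]=0,\qquad [ab]=-[ba],\qquad [ab][cd]=[ad][cb]+[ac][bd].
\]
It is free, and its formation commutes with base change. If $L$ is placed on a circle, the planar graphs form a basis. If $L$ is totally ordered, another basis consists of the \emph{standard monomials} $\prod[a_rb_r]$, where $a_r<b_r$ and both sequences are weakly increasing. Kempe's theorem, in its weighted form, says that $V_w$ generates $R_w$ over $\Z$. Finally, $T_\bullet(w)^{(d)}$ is the homology of the Koszul complex with terms $\bw^iV_w\otimes R_w^{(d-i)}$.

Setting the points of a subset $D\subset L$ equal to one new point gives a \emph{merging map} $S_w\to S_{\bar w}$. It is surjective, and its kernel is spanned by the graphs with an edge inside $D$. To see this, make $D$ consecutive on the circle. The planar graphs with no edge inside $D$ then map bijectively to the planar basis of $S_{\bar w}$.

\subsection{Binomial relations and the Segre cubic}\label{ss:rel}

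For an ordered set $D=(a_1,b_1,a_2,b_2)$ put
\[
\Delta=[a_1b_1][a_2b_2],\qquad \Delta'=[a_1b_2][a_2b_1],\qquad
\omega_D=\Delta\otimes\Delta'-\Delta'\otimes\Delta.
\]
The matchings $\Delta,\Delta'$ form a basis of $V_D$, so $\omega_D$ spans the skew tensors and is alternating in the ordering of $D$. If $D\subset L$ and $\Gamma,\Gamma'$ are matchings on $L\setminus D$, then
\begin{equation}\label{eq:bin}
(\Delta\Gamma)(\Delta'\Gamma')-(\Delta'\Gamma)(\Delta\Gamma')\in\Sym^2(V_L)
\end{equation}
is a \emph{simple binomial relation}. It is \emph{simplest} if $\Gamma$ and $\Gamma'$ agree outside a second set of four points and differ there.

For an ordered set $H=(a_1,b_1,a_2,b_2,a_3,b_3)$ and $\sigma\in\mf S_3$ put $Y_\sigma=\prod_r[a_rb_{\sigma(r)}]$. The \emph{Segre cubic}
\[
s_H=\prod_{\sigma\text{ even}}Y_\sigma-\prod_{\sigma\text{ odd}}Y_\sigma\in\Sym^3(V_H)
\]
spans $I_H^{(3)}$. Exchanging $b_1$ and $b_2$ changes its sign, so it is alternating in the ordering of $H$.

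\subsection{Bipartite graphs}

The following is the argument used for Kempe's theorem in \cite[\S2.3]{hmsv2}.

\begin{lemma}\label{bip}
Let $L=L^+\amalg L^-$, where the two parts have the same cardinality and the same total weight.
\begin{itemize}
\item[(a)] $S_w$ is spanned by graphs that are bipartite for this partition.
\item[(b)] If all $w_a\le m$ and $\sum_{a\in L^+}(m-w_a)<m$, then every such graph contains a matching on $L$.
\end{itemize}
\end{lemma}

\begin{proof}
There are as many edges inside $L^+$ as inside $L^-$, and the Pl\"ucker relation removes one of each. This gives (a). In (b), more than $m(|X|-1)$ edges leave any $X\subset L^+$. So $X$ has at least $|X|$ neighbors, and Hall's theorem applies.
\end{proof}

\section{Reduction of Theorem~\ref{main} to Proposition~\ref{generic}}\label{s:red}

We first show that only finitely many degrees matter. In each degree we then realize the Koszul complexes of all the $R_w$ as invariants in a single complex of modules.

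\subsection{A degree bound}

For $i=1$ the next bound is in \cite{hmsv1}. We use the toric degeneration of \cite{hmsv1,HH} together with a root system triangulation in the spirit of \cite{Pa}.

\begin{proposition}\label{degree}
For every even weight $w$, we have $T_i(w)^{(d)}=0$ for $d>4i$.
\end{proposition}

\begin{proof}
By universal coefficients it is enough to prove this over each field $k$. Take $L=\{1,\dots,n\}$ and a term order in which $[ab]$ has leading term $x_ay_b$ for $a<b$. For a standard monomial in $R_w^{(d)}$, let $u_j$ be the number of $r$ with $b_r\le j$. The pair $(u,d)$ encodes the leading monomial additively. The vectors $u$ which occur are the integer solutions of
\[
0\le u_j-u_{j-1}\le dw_j,\qquad u_j+u_{j-1}\le d(w_1+\dots+w_{j-1}),\qquad u_n=d|w|/2,
\]
where $u_0=0$, and each occurs once. These are the integer points of $d\Pi$ for a polytope $\Pi$.

The hyperplanes $u_j\pm u_l\in\Z$ ($j\neq l$) and $2u_j\in\Z$ triangulate $\mathbb R^n$. The maximal simplices are the images of $\{\half\ge u_1\ge\dots\ge u_n\ge0\}$ under signed permutations and integer translations, and $\Pi$ is a subcomplex. A set of vertices spans a face exactly when no two of them are strictly separated by one of the hyperplanes. Let $\epsilon(v)\in\{1,2\}$ be the denominator of a vertex $v$, and put $\hat v=\epsilon(v)(v,1)$. The vectors $\hat v$ of a maximal simplex form a basis of $\Z^{n+1}$.

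Let $Q$ be the polynomial ring with a variable $t_v$ of degree $\epsilon(v)$ for each vertex $v$ of $\Pi$. Send $t_v$ to the standard monomial encoded by $\hat v$. Comparing leading monomials shows that the monomials of $Q$ supported on faces map to a basis of $R_w$.

Let $\phi$ be the sum of the distances to those hyperplanes which meet $\Pi$. It is convex, and affine on faces. Order the monomials $\prod t_v^{m_v}$ of each degree first by the leading monomial of the image, then by $\sum m_v\epsilon(v)\phi(v)$, and then lexicographically. Suppose that $v$ and $v'$ are strictly separated, and expand $t_vt_{v'}$ in the above basis. One term has the same leading monomial as $t_vt_{v'}$, and it has a strictly smaller $\phi$-sum. The others have smaller leading monomials. Hence these products $t_vt_{v'}$ generate the initial ideal of $\ker(Q\to R_w)$. They have degree at most $4$, so by the Taylor resolution $\Tor^Q_i(R_w,k)$ lives in degrees at most $4i$.

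The variables of degree one give a basis of $V_w$. By Kempe's theorem we may change the variables of degree two so that they map to zero. So $\Tor^Q(R_w,k)$ is the tensor product of $\Tor^{\Sym(V_w)}(R_w,k)$ with an exterior algebra, and the result follows.
\end{proof}

\subsection{Modules over $P$}

Fix $d\ge1$. Put
\[
G=\SL(2)^d,\qquad W=U^{\otimes d},\qquad P(L)=\bigotimes_{a\in L}\Sym(W).
\]
The polynomial ring $P(L)$ is graded by weights on $L$. Given a weight $w_0$ on a finite set $L_0$, consider the rule
\[
L\mapsto\bigoplus_{\pi:L_0\hookrightarrow L}P(L)e_\pi,
\]
where $e_\pi$ is $G$-invariant of weight $\pi_*w_0$. We call a finite direct sum $F$ of such rules a \emph{free module}. An injection $L\to L'$ induces a map $F(L)\to F(L')$. A \emph{submodule} $M\subset F$ is a collection of graded $G$-stable $P(L)$-submodules $M(L)\subset F(L)$ preserved by these maps. It is \emph{finitely generated} if there are finitely many elements whose images generate every $M(L)$.

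\begin{proposition}\label{generic}
Let $M$ be a submodule of a free module $F$. There is an integer $N\ge1$ such that, over $\Z[\frac1N]$:
\begin{itemize}
\item[(a)] $M$ is finitely generated, and $F(L)/M(L)$ is $\Z[\frac1N]$-free for every $L$.
\item[(b)] $M(L)$ is acyclic for every $L$, that is, $H^s(G,M(L))=0$ for $s>0$.
\end{itemize}
\end{proposition}

The content is that $N$ does not depend on $L$. We prove this in the next section.

\subsection{The main complex}

View $P(L)$ as functions of $L$-tuples of tensors. For $J\subset\{1,\dots,d\}$, let $\mf a_J(L)$ be the ideal of polynomials vanishing at all points
\[
(v_{a,1}\otimes\dots\otimes v_{a,d})_{a\in L},\qquad v_{a,s}\in\C^2,
\]
for which the tuples $(v_{a,s})_{a\in L}$ with $s\notin J$ lie in a single $\SL(2,\C)$-orbit. Then $\mf a_J$ is a submodule of $P$, and it grows as $J$ shrinks.

\begin{lemma}\label{inv}
For an even weight $w$ we have $(P(L)/\mf a_J(L))^G_w=V_w^{\otimes J}\otimes R_w^{(d-|J|)}$. There are no non-zero invariants of odd weight.
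\end{lemma}

\begin{proof}
The last statement comes from the center of $G$. If $|J|=d$, then the weight $w$ part of the quotient is $(\bigotimes_a\Sym^{w_a}U)^{\otimes d}$, whose invariants are $V_w^{\otimes d}$. In general, restrict functions to the points at which the tuples with $s\notin J$ are equal. The $G$-translates of these points fill out the locus defining $\mf a_J$. So restriction embeds the invariants in $V_w^{\otimes J}\otimes R_w^{(d-|J|)}$. By Kempe's theorem, $V_w^{\otimes d}$ already maps onto this group.
\end{proof}

Let $F_i=P\otimes\bw^i\Z^d=\bigoplus_{|J|=i}Pe_J$. Contraction with $(1,\dots,1)$ makes $F_\bullet$ a complex, and the submodules $\ms A_i=\bigoplus_{|J|=i}\mf a_Je_J$ form a subcomplex. Put $C_i=F_i/\ms A_i$. The group $\widetilde G=G\rtimes\mf S_d$ acts on $C_\bullet$, with $\mf S_d$ permuting both the factors of $W$ and the basis of $\Z^d$.

Invert $d!$, so that invariants and coinvariants of $\mf S_d$ agree. By Lemma~\ref{inv},
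\begin{equation}\label{eq:kos}
C_i(L)^{\widetilde G}_w\cong\bw^iV_w\otimes R_w^{(d-i)}.
\end{equation}
The differential moves one factor $V_w$ into $R_w$, with alternating signs, so this is the Koszul complex. The ring $P(L)^{\widetilde G}$ acts on it through $\bigoplus_{w''}(V_{w''}^{\otimes d})^{\mf S_d}$. By polarization the latter is spanned by the tensors $g^{\otimes d}$, and $g^{\otimes d}$ acts as $g_*$.

\begin{proof}[Proof of Theorem~\ref{main}, assuming Proposition~\ref{generic}]
By Proposition~\ref{degree} we may treat one degree $d$ at a time. Let $\ms A_j\subset\ms B_j\subset\ms Z_j\subset F_j$, where $\ms B_j$ and $\ms Z_j$ are the preimages of the boundaries and cycles of $C_j$. Invert $d!$ and the integers which Proposition~\ref{generic} attaches to these finitely many submodules, including $F_j$ itself. A quotient of one acyclic module by another is acyclic, so the terms, cycles and boundaries of $C_\bullet(L)$ are acyclic. Taking $\widetilde G$-invariants therefore commutes with homology, and \eqref{eq:kos} gives
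\[
T_i(w)^{(d)}=(\ms Z_i(L)/\ms B_i(L))^{\widetilde G}_w.
\]
This lies in the free $\Z[\frac1N]$-module $F_i(L)/\ms B_i(L)$, so it is free. It is also a quotient of $\ms Z_i(L)_w^{\widetilde G}$.

Let $\ms Z'\subset\ms Z_i$ be the submodule generated by the homogeneous $\widetilde G$-invariants of $\ms Z_i$. After enlarging $N$, Proposition~\ref{generic}(a) shows that finitely many of these invariants, say $z_1,\dots,z_m$, generate $\ms Z'$. They define a surjection onto $\ms Z'$ from a free module. Enlarge $N$ again so that its kernel is acyclic. Then every $z\in\ms Z_i(L)_w^{\widetilde G}$ can be written as
\[
z=\sum_{j,\pi}f_{j,\pi}\cdot\pi_*z_j
\]
with $f_{j,\pi}\in P(L)^G$ homogeneous. Averaging over $\mf S_d$, we may take $f_{j,\pi}\in P(L)^{\widetilde G}$. So the class of $z$ is a combination of syzygies inherited from the weights of the $\pi_*z_j$. The totals of these weights are bounded independently of $L$ and $w$.
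\end{proof}

\section{Proof of Proposition~\ref{generic}}\label{s:generic}

\subsection{Part (a)}

It suffices to consider the sets $L=\{1,\dots,n\}$. Order the monomials $x^\alpha e_\pi$ of $F(L)$ first by the summand of $F$, then lexicographically by $\pi$, and then lexicographically by $\alpha=(\alpha_1,\dots,\alpha_n)$, where $\alpha_a\in\N^{2^d}$. This well-order is preserved by multiplication by monomials and by increasing injections.

Say that one monomial \emph{precedes} another if its image under some increasing injection divides the other. Encode $x^\alpha e_\pi$ by the word whose $a$th letter is $(\alpha_a,\pi^{-1}(a))$. Order letters componentwise in the first entry and by equality in the second. Within one summand of $F$, precedence is then the subword order, which is a well-quasi-order by Higman's lemma \cite{Hi}. Hence there are finitely many homogeneous elements $m_1,\dots,m_r$ of $M$ such that the leading monomial of every non-zero element of $M$ is preceded by that of some $m_j$.

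Invert the leading coefficients of the $m_j$. For every $L$, their images under increasing injections now form a monic Gr\"obner basis of $M(L)$. So they generate $M(L)$, and the non-leading monomials form a basis of $F(L)/M(L)$. This proves (a).

\subsection{Part (b)}

Let $\delta$ be the largest total weight of an $m_j$. Invert in addition all primes up to $\max(2^d,d\delta)$. Let $k$ be an algebraically closed field whose characteristic $p>0$ has not been inverted, and put $\bar P=P(L)\otimes k$ and $\bar M=M(L)\otimes k$. Grade these by total weight.

The above Gr\"obner basis remains one for $\bar M\subset F(L)\otimes k$. By the Taylor resolution of the initial module,
\[
E_j=\Tor_j^{\bar P}(\bar M,k)
\]
lives in degrees at most $\delta(j+1)$. It is a subquotient of $\bw^j\bar P^{(1)}\otimes F(L)$, so its torus weights, for each factor of $G$, are at most $\delta(j+1)$. We will show that weights growing this slowly cannot produce cohomology.

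We use the following facts from \cite[Part~II, Ch.~4 and~6]{Ja}. Call a $G_k$-module \emph{good} if it has a filtration with quotients of the form $\nabla(\lambda)=\bigotimes_s\Sym^{\lambda_s}U$. Good modules are acyclic. Tensor products of good modules, and cokernels of injections between good modules, are good. The socle of $\nabla(\lambda)$ is the simple module $E(\lambda)$. By the linkage principle, any other composition factor $E(\mu)$ has $\mu\ne\lambda$, and satisfies $\mu_s\le\lambda_s$ and $\mu_s+1\equiv\pm(\lambda_s+1)\pmod{2p}$ for all $s$. Consequently $h(\mu)<h(\lambda)$, where $h(\lambda)=\sum_s\lfloor\lambda_s/p\rfloor$.

\begin{lemma}\label{vanish}
Let $E$ be a finite dimensional $G_k$-module whose torus weights, for each factor, are at most $m$. Then $H^s(G_k,\bar P\otimes E)=0$ for $s>dm/p$.
\end{lemma}

\begin{proof}
The torus weights of $\bw^aW$ are less than $p$. So its composition factors have $h=0$ and are modules $\nabla(\lambda)$, and $\bw^aW$ is good. The exact Koszul complex of $W$ shows inductively that each $\Sym^aW$ is good. Hence $\bar P$ is good.

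It now suffices to show that $H^s(G_k,\bar P\otimes E(\lambda))=0$ for $s>h(\lambda)$. As $\bar P\otimes\nabla(\lambda)$ is acyclic, this group is a quotient of $H^{s-1}(G_k,\bar P\otimes(\nabla(\lambda)/E(\lambda)))$. The latter vanishes by induction on $h(\lambda)$.
\end{proof}

The Koszul resolution of the diagonal gives an equivariant resolution $\bar P\otimes\bw^\bullet\bar P^{(1)}\otimes\bar M$ of $\bar M$. Filter it by the degree of the first factor. The filtration is finite in each total degree, and the associated graded complex has homology $\bar P\otimes E_j$. So $H^s(G_k,\bar M)$ vanishes provided that $H^{s+j}(G_k,\bar P\otimes E_j)=0$ for all $j$. For $s\ge1$ this follows from Lemma~\ref{vanish}, because
\[
s+j\ge j+1>d\delta(j+1)/p.
\]

Finally, $H^s(G,M(L)_w)$ is a finitely generated $\Z[\frac1N]$-module, and its tensor product with $k$ embeds in $H^s(G_k,\bar M_w)$; see \cite[Part~II, Ch.~B, and Part~I, 4.18]{Ja}. As $p\nmid N$ was arbitrary, it is zero for $s\ge1$. This proves (b), and with it Theorem~\ref{main}.

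\section{Reduction of Theorem~\ref{first} to Proposition~\ref{match}}\label{s:first}

In each degree, the quotient of $I_L$ by the ideal of simplest binomial relations is a finitely generated abelian group, and its formation commutes with base change. So it is enough to prove Theorem~\ref{first} for one field of each characteristic.

\subsection{Characteristics two and three}

Suppose that $k=\mathbb F_3$. Order $L$, and send the matching $[a_1b_1][a_2b_2]\cdots$ to the sign of the permutation $(a_1,b_1,a_2,b_2,\dots)$. The Pl\"ucker relation becomes $1=-1-1$, so we get a homomorphism $\Sym(V_L)\to k$. It kills every relation \eqref{eq:bin}. Multiplying each $Y_\sigma$ in $s_H$ by a fixed matching on $L\setminus H$ gives an element of $I_L$ which is sent to $\pm2$. So the simplest binomial relations do not generate.

Now suppose that $k=\mathbb F_2$ and $n\ge10$. View $V_L^{\otimes2}$ as a space of multilinear functions of $n$ tensors in $k^2\otimes k^2$. The function $(a,b)=[ab]\otimes[ab]$ is a symplectic form. Define $\theta:\Sym^2(V_L)\to V_L^{\otimes2}$ by $\theta(XY)=X\otimes Y+Y\otimes X$. It sends \eqref{eq:bin} to
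\[
\omega_D\cdot(\Gamma\otimes\Gamma'+\Gamma'\otimes\Gamma).
\]
Modulo $2$, the tensor $\omega_D$ is the sum of $X\otimes X$ over the three matchings $X$ on $D$. So $\theta$ sends each simplest binomial relation to a sum of products of the forms $(a,b)$.

Extend $v_1=e_1\otimes e_2+e_2\otimes e_1$ to a symplectic basis with $(v_1,v_2)=(v_3,v_4)=1$. Consider the simple binomial relation with
\[
\Gamma=[12][34][56]\,\Gamma_0,\qquad \Gamma'=[23][45][61]\,\Gamma_0.
\]
Evaluate its image under $\theta$ by placing $v_1,v_2,v_3,v_4$ on $D$, the same four tensors on $3,4,5,6$, the tensor $v_1$ on both $1$ and $2$, and $v_3,v_4$ on the ends of each edge of $\Gamma_0$. Substituting $v_1$ at $1$ and $2$ turns $[12]\otimes[61][23]$ into $1\otimes[63]$, and similarly with the factors exchanged. So the value is that of $\omega_D\,\omega_{(3,4,5,6)}$, namely $1$. But every product of forms $(a,b)$ vanishes here, since $v_1$ occurs four times and $v_2$ only twice. Thus the simplest binomial relations do not even span $I_L^{(2)}$.

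\subsection{The quadratic relations}\mbox{}

\noindent{\it For the rest of this section and throughout the next, we work over an algebraically closed field $k$ in which $6\ne0$.}

\begin{lemma}\label{quad}
Let $L$ be any set of even cardinality.
\begin{itemize}
\item[(a)] $\Sym^2(V_L)$, and hence $R_L^{(2)}$, is spanned by squares of matchings.
\item[(b)] The skew tensors in $V_L^{\otimes2}$ are spanned by the $\omega_D\cdot(e\otimes e)$, with $e$ a matching on $L\setminus D$.
\item[(c)] $I_L^{(2)}$ is spanned by the simplest binomial relations.
\end{itemize}
\end{lemma}

\begin{proof}
We use the fundamental theorems for orthogonal groups in characteristic not $2$ \cite[\S5]{DP}. The vector invariants of $\mathrm O(m)$ are generated by the inner products, with relations generated by the minors of size $m+1$ of the Gram matrix. For $\mathrm{SO}(m)$ one adds the determinants as generators.

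The form $(a,b)=[ab]\otimes[ab]$ is symmetric and non-degenerate, and $\SL(2)^2$ maps onto its special orthogonal group. So $V_L^{\otimes2}$ is the space of multilinear $\mathrm{SO}(4)$-invariants. Exchanging the two tensor factors is a reflection, and $\omega_D$ is a non-zero multiple of the determinant. This gives (a) and (b).

The map $\Sym^2(V_L)\to R_L^{(2)}$ replaces $(a,b)$ by $[ab]^2$, which is a non-degenerate inner product on the three dimensional space $(\Sym^2U)^*$. Its kernel is therefore spanned by the products of a $4\times4$ Gram minor, on disjoint sets $D$ and $D'$, with some $e\otimes e$. Such a product is a multiple of $\omega_D\,\omega_{D'}\,(e\otimes e)$, whose image in $\Sym^2(V_L)$ is twice a simplest binomial relation.
\end{proof}

\subsection{The algebra $A$}

Let $n\ge8$, and let $A$ be the quotient of $\Sym(V_L)$ by the ideal generated by $I_L^{(2)}$. We write $*$ for its product; juxtaposition will mean the product of polynomials. By Lemma~\ref{quad}(c) we must show that $A^{(d)}=R_L^{(d)}$ for all $d$. This is clear for $d\le2$. Fix $d\ge3$ and assume it in lower degrees, so that $X*f$ makes sense for $X\in V_L$ and $f\in R_L^{(d-1)}$.

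\begin{proposition}\label{match}
Let $\Gamma$ be a regular graph of degree $d$ containing a matching $\mu$ on $L$. Then $\langle\Gamma\rangle=\mu*(\Gamma/\mu)\in A^{(d)}$ does not depend on $\mu$.
\end{proposition}

To complete the induction from this, we need to dispose of one family of cubics.

\begin{lemma}\label{det}
Let $L=L_1\amalg L_2$ with both parts of odd cardinality. For $r=1,2,3$ choose $i_r\in L_1$ and $j_r\in L_2$, with repetitions allowed, and matchings $\alpha_r$ on $L_1\setminus\{i_r\}$ and $\beta_r$ on $L_2\setminus\{j_r\}$. Then the matrix $(\alpha_r[i_rj_s]\beta_s)$ has determinant zero in $A$.
\end{lemma}

\begin{proof}
The $2\times2$ minors may be computed in $R_L^{(2)}$, where they equal
\[
\alpha_r\alpha_{r'}[i_ri_{r'}]\cdot\beta_s\beta_{s'}[j_sj_{s'}].
\]
So the determinant vanishes if $j_1=j_2$. Moreover it depends on the last two columns only through $\beta_2\beta_3[j_2j_3]\in R_{L_2}^{(2)}$, and does so linearly. It remains to see that such elements with $j_2=j_1$ span $R^{(2)}_{L_2}$.

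Split $j_1$ into two vertices $j',j''$ of valence one. By Lemma~\ref{bip}(a) we need only consider bipartite graphs with $j'$ and $j''$ on opposite sides, and we may discard those containing $[j'j'']$. Adding the edge $[j'j'']$ gives a regular bipartite graph of degree two. This is a union of two matchings, say $[j'j'']\beta_2$ and $[j'j_3]\beta_3$. Merging $j'$ and $j''$ again gives an element of the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}, assuming Proposition~\ref{match}]
Divide $L$ into halves $L^\pm$, and let $E$ be the vector space with basis the regular bipartite graphs of degree $d$, directed from $L^+$ to $L^-$. By Lemma~\ref{bip}, the map $\langle\,\cdot\,\rangle:E\to A^{(d)}$ is defined and surjective. The relations among the $[ab]$ with $a\in L^+$ and $b\in L^-$ are generated by the $3\times3$ minors of the matrix they form \cite[\S3]{DP}. So the kernel of $E\to R_L^{(d)}$ is spanned by elements $\det_{I,J}\cdot\Gamma$. Here $I=\{i_1,i_2,i_3\}\subset L^+$, $J=\{j_1,j_2,j_3\}\subset L^-$, and $\Gamma$ is bipartite, of valence $d-1$ on $I\cup J$ and $d$ elsewhere. We must show that $\langle\det_{I,J}\cdot\Gamma\rangle=0$.

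If $\Gamma$ contains a matching $\mu$ on $L$, this element is $\mu*0=0$. By Lemma~\ref{bip}(b) that is always the case when $d\ge4$. Otherwise $d=3$, and some $X\subset L^+$ has a set of neighbors $X'$ with $|X'|<|X|$. Counting edges gives
\[
3|X|-|X\cap I|\le3|X'|-|X'\cap J|.
\]
This forces $|X'|=|X|-1$, $I\subset X$ and $J\cap X'=\emptyset$, and equality holds. So no edge of $\Gamma$ leaves the odd set $L_1=X\cup X'$.

Split the regular bipartite graph $\Gamma\prod_r[i_rj_r]$ into three matchings. Each has an edge leaving $L_1$, so they have the form $\alpha_r[i_rj_r]\beta_r$. By Proposition~\ref{match}, $\langle\det_{I,J}\cdot\Gamma\rangle$ is then the determinant of Lemma~\ref{det}, which is zero.
\end{proof}

\section{Proof of Proposition~\ref{match}}\label{s:match}

Let $D\subset L$ be an ordered set of four points and put $C=L\setminus D$. For $c\in V_C$, and an invariant $f$ of valence $d-2$ on $D$ and $d-1$ on $C$, define
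\[
\rho_D(c,f)=c\Delta*\Delta'f-c\Delta'*\Delta f\in A^{(d)}.
\]
This is bilinear in $c$ and $f$, and alternating in the ordering of $D$.

It suffices to show that every $\rho_D(c,f)$ is zero. Indeed, write two matchings in $\Gamma$ as $c\alpha$ and $c\alpha'$, where $c$ consists of their common edges, and write $\Gamma=c\alpha\alpha'f$. The difference to be considered is $c\alpha*\alpha'f-c\alpha'*\alpha f$. It is linear in $\alpha\otimes\alpha'-\alpha'\otimes\alpha$. Apply Lemma~\ref{quad}(b) to this tensor, and absorb the matching $e$ into $c$ and $f$.

\begin{lemma}\label{triv}
If the graph $f$ contains a matching on $L$, then $\rho_D(c,f)=0$.
\end{lemma}

\begin{proof}
If $f=\nu f'$ with $\nu$ a matching, then $\rho_D(c,f)=\nu*(c\Delta*\Delta'f'-c\Delta'*\Delta f')$. The second factor is zero in $A^{(d-1)}=R_L^{(d-1)}$.
\end{proof}

If $d\ge4$, apply Lemma~\ref{bip} to $f$, with $m=d-1$ and two points of $D$ on each side. Lemma~\ref{triv} then finishes the proof.

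\vskip1ex
\noindent{\it From now on $d=3$.}
\vskip1ex

If $f$ has an edge inside $D$, apply Lemma~\ref{bip} with $m=2$ to the rest of $f$, putting the other two points of $D$ on opposite sides. Again $\rho_D(c,f)=0$. By \S\ref{ss:ring}, $\rho_D(c,f)$ therefore depends only on the invariant obtained from $f$ by merging $D$ to a point $z$, and we use this as the second argument. The point $z$ has valence four, so it can also be obtained by merging two points of valence two. By Lemma~\ref{quad}(a), the possible second arguments are thus spanned by the
\[
q_{ij}e^2,\qquad q_{ij}=[zi]^2[zj]^2,
\]
where $i\neq j$ lie in $C$ and $e$ is a matching on $C\setminus\{i,j\}$.

Let $H$ be the ordered set $(D,i,j)$. Lifting $q_{ij}$ to $[a_1j][a_2j][ib_1][ib_2]$ and comparing with \S\ref{ss:rel} gives the following description.
\begin{itemize}
\item[$(\dagger)$] The element $\rho_D(c,q_{ij}e^2)$ is obtained from $s_H$ by multiplying each $Y_\sigma$ by $e$, and then replacing $[ij]e$ by $c$ in the two factors which contain $[ij]$.
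\end{itemize}
We treat separately the parts of $c$ which are symmetric and skew in $i$ and $j$.

\begin{lemma}\label{sym}
If $c$ is symmetric in $i$ and $j$, then $\rho_D(c,q_{ij}e^2)=0$.
\end{lemma}

\begin{proof}
We may assume that $c=\xi_{ij}$, where
\[
\xi_{ij}=([iu][jv]+[ju][iv])\,c',
\]
the points $u\ne v$ lie outside $H$, and $c'$ is a matching on the remaining points. Fix $H,u,v,c',e$ and let $i\ne j$ vary in $H$. Put $t_{ij}=\rho_D(\xi_{ij},q_{ij}e^2)$, where now $D=H\setminus\{i,j\}$ is ordered so that $(D,i,j)$ is an even permutation of $H$. Then $t_{ji}=-t_{ij}$.

Define $\partial_i:V_H\to V_L$ by substituting the vector $-[iu]v-[iv]u$ for the vector $i$ and multiplying by $c'$. On a matching, this replaces the edge $[ij]$ by $\xi_{ij}$. Extend it to $\Sym^3(V_H)\to A^{(3)}$ by
\[
Y_1Y_2Y_3\mapsto \partial_iY_1*Y_2e*Y_3e+Y_1e*\partial_iY_2*Y_3e+Y_1e*Y_2e*\partial_iY_3.
\]
Write $s_H$ using any even reordering of $H$ with $a_3=i$. A cyclic permutation of $b_1,b_2,b_3$ is even and preserves both monomials of $s_H$. So $(\dagger)$ gives
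\[
\partial_is_H=t_{ib_1}+t_{ib_2}+t_{ib_3}.
\]
Here $\{b_1,b_2,b_3\}$ can be any three of the five points of $H\setminus\{i\}$. Hence $t_{ij}=\tau_i$ is independent of $j$. Then $\tau_i=-\tau_j$ for all $i\ne j$, so all $\tau_i$ vanish.
\end{proof}

If $c$ is skew in $i$ and $j$, then $c=[ij]h$ with $h\in V_{L\setminus H}$. Since $Yh*Y'e=Ye*Y'h$, the rule $Y_1Y_2Y_3\mapsto Y_1h*Y_2e*Y_3e$ defines a linear map on $\Sym^3(V_H)$. Let $s_H\{h,e\}$ be the image of $s_H$. By $(\dagger)$ and Lemma~\ref{sym},
\begin{equation}\label{eq:skew}
\rho_D(c,q_{ij}e^2)=s_{(D,i,j)}\{h,e\}\quad\text{whenever the skew part of $c$ is $[ij]h$.}
\end{equation}
So the next lemma proves Proposition~\ref{match}. It is the only step of the induction that needs $n\ge8$ or the inverse of $3$.

\begin{lemma}
We have $s_H\{h,e\}=0$.
\end{lemma}

\begin{proof}
As $n\ge8$ we can write $e=[uv]e_0$. Let $K$ be the ordered set $(H,u,v)$. Write $h(i,j)$ for $h$ with $u,v$ renamed $i,j$. We may assume that $h(i,j)$ is either symmetric or skew. For $i\ne j$ in $K$ put
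\[
t_{ij}=s_{H'}\{h(i,j),[ij]e_0\},
\]
where $H'=K\setminus\{i,j\}$ is ordered so that $(H',i,j)$ is an even permutation of $K$. We show that all $t_{ij}$ vanish.

Name any four points of $K$ as $1,2,3,4$, and order the other four as $D$ so that $(D,1,2,3,4)$ is even. Direct expansion gives
\[
2[z1][z2][z3][z4][14][23]=q_{13}[24]^2+q_{24}[13]^2-q_{12}[34]^2-q_{34}[12]^2.
\]
Multiply by $e_0^2$ and apply $\rho_D(c,\,\cdot\,)$ with $c=[12]h(3,4)$. The left side gives zero by Lemma~\ref{triv}, since the four edges at $z$, together with $e_0$, lift to a matching on $L$. By the Pl\"ucker relation, the skew parts of $c$ in the pairs $13$, $24$, $12$, $34$ are respectively
\[
\half[13]h(2,4),\quad -\half[24]h(3,1),\quad [12]h(3,4),\quad \half[34]\big(h(1,2)-h(2,1)\big).
\]
The permutations $1324$ and $3421$ are odd, while $2431$ and $3412$ are even. So by \eqref{eq:skew} the right side gives $-\half t_{24}-\half t_{31}-t_{34}-\half(t_{12}+t_{21})$. Therefore
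\begin{equation}\label{eq:t}
2t_{34}+t_{12}+t_{21}+t_{24}+t_{31}=0
\end{equation}
for any four distinct points of $K$.

If $h$ is symmetric, then $t_{ji}=-t_{ij}$, and \eqref{eq:t} reads $t_{31}=-2t_{34}-t_{24}$. The right side does not involve the point $1$. So $t_{ij}$ is independent of $j$, and it vanishes as in Lemma~\ref{sym}.

If $h$ is skew, then $t_{ji}=t_{ij}$, and \eqref{eq:t} reads $2(t_{12}+t_{34})+(t_{13}+t_{24})=0$. Combining this with the equation obtained by exchanging $2$ and $3$ gives $3(t_{12}+t_{34})=0$. So disjoint pairs have opposite values of $t$. Taking three disjoint pairs shows that $t=0$.
\end{proof}

\section{Proof of Theorem~\ref{torsion}}\label{s:torsion}

\noindent{\it In this section we work over $\Z$.}
\vskip1ex

Let $B$ be the Segre ring of $(\P^1)^r$. Thus $B^{(q)}$ consists of the polynomials in $z_1,\dots,z_r$ of degree at most $q$ in each variable. The group $B^{(1)}$ has the basis $z^S=\prod_{j\in S}z_j$, for $S\subset\{1,\dots,r\}$.

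\begin{lemma}\label{retract}
If $n\ge4r$, then $B$ is a retract of the graded ring $R_L$.
\end{lemma}

\begin{proof}
Choose disjoint sets $\{a_j,b_j,c_j,d_j\}\subset L$ for $1\le j\le r$, and a matching $e$ on the remaining points. Sending
\[
z^S\mapsto e\prod_{j\in S}[a_jd_j][c_jb_j]\prod_{j\notin S}[a_jc_j][d_jb_j]
\]
defines a homomorphism $B\to R_L$. In the other direction, substitute $(1,0)$, $(0,1)$, $(1,1)$, $(1,z_j)$ for $a_j,b_j,c_j,d_j$, and $(1,0)$, $(0,1)$ for the two ends of each edge of $e$. The composite is the identity of $B$.
\end{proof}

For (a) it is thus enough to find $\widetilde H^{q-1}(\Sigma)$ as a summand in the cohomology of the Koszul complex
\[
K^q=\bw^{d-q}B^{(1)}\otimes B^{(q)}.
\]
Koszul complexes of semigroup rings have a well-known simplicial description \cite{BH}. We exhibit a subcomplex and a quotient complex of $K$ which both compute the cohomology of $\Sigma$.

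Regard $\Sigma$ as a set of $d+1$ subsets of $\{1,\dots,r\}$, including $\emptyset$. Let $X$ be the full simplex whose vertices are the elements of $\Sigma$. Let $Y\subset X$ consist of the families $\ms F\subset\Sigma$ whose members have a common element. Let $X'\subset X$ consist of the families which are chains under inclusion, and put $Y'=X'\cap Y$. Then $Y'$ is the barycentric subdivision of $\Sigma$, and $X'$ is the cone on it with apex $\emptyset$. So $H^q(X',Y')=\widetilde H^{q-1}(\Sigma)$.

\begin{lemma}\label{nerve}
The restriction $H^q(X,Y)\to H^q(X',Y')$ is an isomorphism.
\end{lemma}

\begin{proof}
Cover $Y$ by the subcomplexes $Y_j$ of families all of whose members contain $j$, and cover $Y'$ by the $Y'\cap Y_j$. In both covers, the intersection indexed by a non-empty set $J$ is empty if $J\notin\Sigma$, and is a cone with apex $J$ otherwise. By Mayer--Vietoris, $Y'\subset Y$ induces an isomorphism on cohomology. Both $X$ and $X'$ are contractible, so the lemma follows.
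\end{proof}

\begin{lemma}\label{factor}
The restriction of cochains $C^\bullet(X,Y)\to C^\bullet(X',Y')$ factors through the complex $K^\bullet$.
\end{lemma}

\begin{proof}
Let $\ms F$ be an oriented $q$-simplex of $X$ not in $Y$. No $j$ lies in all $q+1$ members of $\ms F$, so $\prod_{S\in\ms F}z^S$ belongs to $B^{(q)}$. Put
\[
\kappa_{\ms F}=\pm\bigwedge_{S\in\Sigma\setminus\ms F}z^S\ \otimes\ \prod_{S\in\ms F}z^S\in K^q,
\]
where the first factor, with its sign, is the contraction of $\bigwedge_{S\in\Sigma}z^S$ by the dual basis vectors indexed by $\ms F$. The Koszul differential adds one member to $\ms F$, with the signs of the simplicial coboundary. Hence the $\kappa_{\ms F}$ span a subcomplex of $K$ isomorphic to $C^\bullet(X,Y)$.

Up to sign, the $\kappa_{\ms F}$ are distinct elements of the monomial basis of $K$. Let $K'$ be spanned by all elements of this basis other than the $\kappa_{\ms F}$ with $\ms F$ a chain. We claim that $K'$ is a subcomplex. Suppose that $\kappa_{\ms F}$, with $\ms F$ a chain, occurs in the differential of a basis element. That element has the form
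\[
\pm z^{S_0}\wedge\bigwedge_{S\in\Sigma\setminus\ms F}z^S\ \otimes\ u,\qquad u\in B^{(q-1)},\quad z^{S_0}u=\prod_{S\in\ms F}z^S.
\]
Then $S_0$ is contained in the largest member of $\ms F$, so $S_0\in\Sigma$. As the wedge is non-zero, $S_0\in\ms F$. Since $u\in B^{(q-1)}$, the $q$ members of the chain $\ms F\setminus\{S_0\}$ have no common element. So the basis element is $\pm\kappa_{\ms F\setminus\{S_0\}}$, which is not in $K'$. This proves the claim.

Thus $K/K'=C^\bullet(X',Y')$, and the composite $C^\bullet(X,Y)\to K\to K/K'$ is restriction.
\end{proof}

Lemmas~\ref{retract}, \ref{nerve} and \ref{factor} prove Theorem~\ref{torsion}(a).

For (b) we use repeated squaring, as in \cite{Ne}. Write $m=\sum_{j=0}^t\epsilon_j2^j$ in binary, with $t=\lfloor\log_2m\rfloor$, and form the $2$-complex of the presentation
\[
\big\langle g_0,\dots,g_t\ \big|\ g_{j+1}=g_j^2\ \ (0\le j<t),\quad g_0^{\epsilon_0}\cdots g_t^{\epsilon_t}=1\big\rangle .
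\]
Its second boundary map is a square matrix with cokernel $\Z/m$, so its second cohomology is $\Z/m$. The relators have total length at most $4t+1$, so the complex has a triangulation $\Sigma$ with $d=O(t)$ faces, and hence with $O(t)$ vertices. Part (a) with $q=3$ now gives (b).

\end{document}
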